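\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\EE}{\mathbb{E}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}

\title{Diagonalizing the binary Burnside process by polynomial degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diaconis, Lin and Ram found an explicit orthogonal eigenbasis for the Burnside process on binary $n$-tuples. Their proof uses Schur--Weyl duality and a computer-assisted summation. We give a short, self-contained proof of their theorem, including the eigenvalues and the closed form of the norms, by sorting functions according to their degree. Their rate of convergence from a state with a single one then follows from an exact formula.
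\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{DLR2}, Diaconis, Lin and Ram orthogonally diagonalize a Markov chain on $C_2^n=\{0,1\}^n$ and use the eigenvectors to study its mixing time. The purpose of this paper is to prove their theorem with elementary tools.

The chain is Jerrum's \textit{Burnside process} \cite{jerrum} for the action of $S_n$ on coordinates. A move from $x$ has two stages:
\begin{itemize}
\item Draw a uniform permutation $\sigma$ from the stabilizer $G_x$, which permutes the ones of $x$ and the zeros of $x$ separately.
\item Toss a fair coin for each cycle of $\sigma$, and write the result in every coordinate of that cycle.
\end{itemize}
Write $|x|$ for the number of ones in $x$ and $c(\sigma)$ for the number of cycles of $\sigma$. The transition matrix and stationary distribution are
\[
K(x,y)=\frac1{|G_x|}\sum_{\sigma\in G_x\cap G_y}2^{-c(\sigma)},\qquad
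\pi(x)=\frac{|G_x|}{(n+1)!}=\frac{1}{(n+1)\binom n{|x|}}.
\]
Since $\pi(x)K(x,y)$ is symmetric, $K$ is self-adjoint for $\langle F,G\rangle=\sum_xF(x)G(x)\pi(x)$. Its eigenvalues, found in \cite{DLR1} and derived again below, are
\[
\lambda_d=\begin{cases}4^{-d}\binom d{d/2}^2&\text{for $d$ even},\\ 0&\text{for $d$ odd},\end{cases}\qquad 0\le d\le n.
\]
(Thus $\lambda_{2k}$ is the $\beta_k$ of \cite{DLR1,DLR2}.) An orthogonal eigenbasis $\{f\}$, with eigenvalues $\lambda(f)$, controls the chi-square and total variation distances after $s$ steps:
\begin{equation}\label{spectral}
4\|K^s_x-\pi\|_{\mathrm{TV}}^2\le\chi_x^2(s):=\sum_y\frac{(K^s(x,y)-\pi(y))^2}{\pi(y)}=\sum_{f\text{ nonconstant}}\lambda(f)^{2s}\,\frac{f(x)^2}{\langle f,f\rangle}.
\end{equation}

The main theorem of \cite{DLR2}, restated below as Theorem~\ref{main}, supplies such a basis. The proof there takes the non-orthogonal eigenvectors of \cite{DLR1} and transports a Schur--Weyl basis through the module isomorphism that they define. Orthogonality inside the kernel of $K$ then requires a triple binomial sum, which is evaluated by creative telescoping. (A computer-free treatment of that sum is announced in \cite[Appendix A]{DLR2}.) The closed form of the norms is taken from the theory of Hahn polynomials.

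Our proof replaces these steps by an observation about degrees. Let $W_d$ be the space of polynomials on $C_2^n$ of degree at most $d$ that are orthogonal to all polynomials of degree less than $d$. The chain acts on $W_d$ by the scalar $\lambda_d$. The basic vectors of \cite{DLR2} have degree at most $m+\ell$, and we show that each one factors as
\[
(\text{a polynomial of degree }m)\times(\text{an element of }W_{2m+\ell}).
\]
Moving the first factor to the other side of an inner product shows that the vector lies in $W_{m+\ell}$. This gives the eigenvalue and the troublesome orthogonality together, since different spaces $W_d$ are orthogonal whether or not their eigenvalues differ. The same factorization gives the norm.

The other ingredients have earlier sources. Finding eigenvectors from the action of a chain on polynomials is the method of Cannings \cite{cannings}, which Diaconis and Zhong \cite{DZ} applied to this chain lumped to orbits. The arcsine mixture and the trigonometric substitution in Lemma~\ref{scalar} appear in the proof of \cite[Proposition 6.3]{DLR2}, where the argument is credited to Balogh; see also \cite{FP}. The functions $f_A$ of Lemma~\ref{beta} are the eigenvectors of \cite{DLR1}. They are also the degenerate kernels in the Hoeffding decomposition of a P\'olya sequence \cite{EP,peccati}, and the orthogonality in that lemma is a close relative of this decomposition. Lemma~\ref{young} is Young's seminormal form for two-row shapes, and versions of it are in Srinivasan \cite{srinivasan} and Filmus \cite{filmus}. We prove it by Murphy's method \cite{murphy}, as \cite{DLR2} does, but without any decomposition theorem. No result of these papers is assumed.

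Section~\ref{construction} defines the basis and states the theorem, and Section~\ref{proofsection} proves it. Section~\ref{mixing} derives the following application, which contains \cite[Theorem 1.1]{DLR2} with the upper constant $270$ reduced to $75$.

\begin{theorem}\label{rate}
Let $n\ge3$ and let $x\in C_2^n$ have exactly one coordinate equal to $1$. For all $s\ge1$,
\begin{equation}\label{exact}
\chi_x^2(s)=\sum_{d=1}^n(2d+1)\Big(1+\frac{n-1}{n}\,d(d+1)\Big)\rho_d\,\lambda_d^{2s},
\qquad \rho_d=\frac{\binom nd}{\binom{n+d+1}d}.
\end{equation}
For all $s\ge 3$,
\[
5\left(\tfrac14\right)^{2s}\le\chi_x^2(s)\le75\left(\tfrac14\right)^{2s}
\qquad\text{and}\qquad
\tfrac12\left(\tfrac14\right)^s\le\|K_x^s-\pi\|_{\mathrm{TV}}\le5\left(\tfrac14\right)^s.
\]
\end{theorem}

Section~\ref{remarks} closes with remarks on Hahn polynomials and on other chains.

\section{Construction of the eigenvectors}\label{construction}

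We write the vectors of \cite{DLR2} as functions on $C_2^n$. They are all real, so we work over $\mathbb R$. Put $[n]=\{1,\dots,n\}$ and $(a)_r=a(a+1)\cdots(a+r-1)$. Let $s_{ij}$ be the operator on functions that exchanges the variables $x_i$ and $x_j$, and let $s_j=s_{j,j+1}$.

Fix $0\le m\le n/2$ and $0\le\ell\le n-2m$. For $0\le i\le n-2m$, define
\begin{align}
T^{(\ell)}_{m,n}(i)&=\sum_{S\subseteq[n-2m],\ |S|=\ell}(-1)^{m+|S\cap[i]|}\binom{2m+\ell}{m+|S\cap[i]|}\label{Tsets}\\
&=\sum_{j=0}^\ell(-1)^{m+j}\binom{2m+\ell}{m+j}\binom ij\binom{n-2m-i}{\ell-j}.\label{Tpoly}
\end{align}
The second line groups the sets by $j=|S\cap[i]|$. It extends $T^{(\ell)}_{m,n}$ to a polynomial in $i$ of degree at most $\ell$.

A standard Young tableau $Q$ of shape $(n-m,m)$ is determined by its second row $a_1<\dots<a_m$, which may be any increasing sequence in $[n]$ with $a_r\ge2r$ for all $r$. The number of these tableaux is the ballot number $b_m=\binom nm-\binom n{m-1}$. Let $T$ be the tableau with second row $2,4,\dots,2m$. Set
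\[
\tau_Q=\tau_Q^{(1)}\cdots\tau_Q^{(m)},\qquad
\tau_Q^{(r)}=\Big(s_{a_r-1}-\frac1{a_r-2r+1}\Big)\cdots\Big(s_{2r+1}-\frac13\Big)\Big(s_{2r}-\frac12\Big),
\]
with $\tau_Q^{(r)}=1$ if $a_r=2r$, and set
\[
h_T(x)=\prod_{r=1}^m(x_{2r}-x_{2r-1}),\qquad h_Q=\tau_Qh_T,\qquad
\gamma_Q=\prod_{r=1}^m\ \prod_{\delta=2}^{a_r-2r+1}\Big(1-\frac1{\delta^2}\Big).
\]
The eigenvectors are
\begin{equation}\label{fdef}
f_Q^{m,\ell}(x)=h_Q(x)\,T^{(\ell)}_{m,n}(|x|-m).
\end{equation}
Permutations commute with multiplication by a function of $|x|$, so $f_Q^{m,\ell}=\tau_Qf_T^{m,\ell}$. These are exactly the vectors of \cite{DLR2}, because the tensor called $g_T^{m,i}$ there is the function $h_T(x)\mathbf 1\{|x|=m+i\}$.

\begin{theorem}[{Diaconis--Lin--Ram \cite[Theorem 2.2 and Corollary 4.2]{DLR2}}]\label{main}
The functions $f_Q^{m,\ell}$, for $0\le m\le n/2$, $Q$ standard of shape $(n-m,m)$, and $0\le\ell\le n-2m$, form an orthogonal basis of $\ell^2(\pi)$. They satisfy
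\[
Kf_Q^{m,\ell}=\lambda_{m+\ell}f_Q^{m,\ell}\qquad\text{and}\qquad\langle f_Q^{m,\ell},f_Q^{m,\ell}\rangle=\gamma_QN_{m,\ell},
\]
where $N_{m,\ell}=\langle f_T^{m,\ell},f_T^{m,\ell}\rangle$ is given by
\begin{align}
N_{m,\ell}&=\frac{2^m}{n+1}\sum_{i=0}^{n-2m}T^{(\ell)}_{m,n}(i)^2\,\frac{\binom{n-2m}i}{\binom n{m+i}}\label{normsum}\\
&=\frac{2^m\,(2m+\ell)!\,(n+2)_\ell}{(2m+2\ell+1)\,(m+\ell)!^2}\binom{n-2m}\ell.\label{normclosed}
\end{align}
\end{theorem}

For example, take $n=3$ and write $w=|x|$. The basis vectors with eigenvalue $\lambda_2=\frac14$ are
\[
3w^2-9w+3,\qquad(x_2-x_1)(6w-9),\qquad\Big(x_3-\frac{x_1+x_2}2\Big)(6w-9),
\]
and their squared norms are $9$, $3$ and $\frac94$.

\section{Proof of Theorem \ref{main}}\label{proofsection}

For $A\subseteq[n]$, let $x_A$ be the restriction of $x$ to $A$, and let $u_A(x)=\prod_{i\in A}x_i$. Define
\[
\mathcal P_d=\operatorname{span}\{u_A:|A|\le d\},\qquad \mathcal P_{-1}=0,\qquad W_d=\mathcal P_d\cap\mathcal P_{d-1}^\perp.
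\]
The spaces $W_d$ are mutually orthogonal and $S_n$-invariant. Since $x_i^2=x_i$, we have $\mathcal P_d\mathcal P_e\subseteq\mathcal P_{d+e}$. We begin with the only lemma that involves the chain.

\begin{lemma}\label{scalar}
$K$ acts on $W_d$ as multiplication by $\lambda_d$.
\end{lemma}

\begin{proof}
Let $|A|=d$ and $|x_A|=j$. Then $Ku_A(x)$ is the chance that every cycle of $\sigma$ meeting $A$ is labeled $1$. Erasing a point from the cycles of a uniform permutation leaves a uniform permutation. So erasing all points outside $A$ leaves independent uniform permutations of $j$ and of $d-j$ points. For a uniform permutation of $j$ points, the mean of $2^{-\#\text{cycles}}$ is $(\frac12)_j/j!$. This equals $\EE\cos^{2j}\theta$ for a uniform angle $\theta$. Hence, with $U=\cos^2\theta$ and $V=\cos^2\theta'$ for independent uniform angles,
\[
Ku_A(x)=\EE\big[U^jV^{d-j}\big]=\EE\prod_{i\in A}\big(V+(U-V)x_i\big).
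\]
Now $U-V=\sin(\theta'+\theta)\sin(\theta'-\theta)$, and the angles $\theta'\pm\theta$ are again independent and uniform modulo $2\pi$. The coefficient of $u_A$ on the right is therefore $\EE(U-V)^d=(\EE\sin^d\theta)^2=\lambda_d$. Thus $K$ preserves every $\mathcal P_d$, and $(K-\lambda_d)\mathcal P_d\subseteq\mathcal P_{d-1}$.

If $F\in W_d$, then $G=(K-\lambda_d)F$ lies in $\mathcal P_{d-1}$, and so does $(K-\lambda_d)G$. Self-adjointness gives $\langle G,G\rangle=\langle F,(K-\lambda_d)G\rangle=0$.
\end{proof}

Next we produce elements of $W_d$. Let $p$ be uniform on $[0,1]$, and given $p$, let $X_1,\dots,X_n$ be independent Bernoulli$(p)$ variables. The beta integral $\int_0^1p^a(1-p)^b\,dp=a!\,b!/(a+b+1)!$ shows that $X$ has law $\pi$ and that
\begin{equation}\label{posterior}
\EE[p^r\mid X]=\frac{(|X|+1)_r}{(n+2)_r}.
\end{equation}

\begin{lemma}\label{beta}
Let $A\subseteq[n]$ have size $k$, and let $f_A(x)=(-1)^{|x_A|}\binom k{|x_A|}$. For every function $g$ on $\{0,1\}^A$ and every integer $r\ge0$,
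\begin{equation}\label{alternating}
\EE\big[f_A(X)\,g(X_A)\,p^r\big]=\frac{k!}{(k+r+1)!}\sum_{z\in\{0,1\}^A}(-1)^{|z|}g(z)\,(|z|+1)_r.
\end{equation}
In particular, $f_A\in W_k$.
\end{lemma}

\begin{proof}
If $|z|=j$, the event $X_A=z$ contributes $(-1)^jg(z)$ times
\[
\binom kj\int_0^1p^{j+r}(1-p)^{k-j}\,dp=\frac{k!}{(k+r+1)!}\,(j+1)_r.
\]
This proves \eqref{alternating}. Now let $|B|<k$. Averaging over the coordinates outside $A$ shows that $\langle f_A,u_B\rangle$ is the left side of \eqref{alternating} with $g=u_{B\cap A}$ and $r=|B\setminus A|$. The polynomial $g(z)(|z|+1)_r$ then has degree less than $k$. Each of its monomials omits a variable, so its alternating sum is zero. Thus $f_A\perp\mathcal P_{k-1}$. Finally, $f_A\in\mathcal P_k$ because it depends on only $k$ coordinates.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{key}
The function $f=f_T^{m,\ell}$ lies in $W_{m+\ell}$, and $\langle f,f\rangle$ is given by \eqref{normclosed}.
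\end{lemma}

\begin{proof}
If $h_T(x)\ne0$, then $x$ has exactly $m$ ones in its first $2m$ coordinates and $|x|-m$ ones in the rest. So \eqref{Tsets} says that
\begin{equation}\label{factor}
f=h_T\sum_Af_A,\qquad\text{summed over all $A$ with }[2m]\subseteq A\subseteq[n]\text{ and }|A|=2m+\ell.
\end{equation}
If $G\in\mathcal P_{m+\ell-1}$, then $h_TG\in\mathcal P_{2m+\ell-1}$, and Lemma~\ref{beta} gives
\[
\langle f,G\rangle=\sum_A\langle f_A,h_TG\rangle=0.
\]
Also $f\in\mathcal P_{m+\ell}$ by \eqref{Tpoly} and \eqref{fdef}. Hence $f\in W_{m+\ell}$.

For the norm, Vandermonde's identity shows that the coefficient of $i^\ell$ in \eqref{Tpoly} is
\[
C=\frac{(-1)^{m+\ell}}{\ell!}\sum_j\binom{2m+\ell}{m+j}\binom\ell{\ell-j}=\frac{(-1)^{m+\ell}}{\ell!}\binom{2m+2\ell}{m+\ell}.
\]
So $f$ differs from $C\,h_T(x)\,(|x|+1)_\ell$ by an element of $\mathcal P_{m+\ell-1}$, which is orthogonal to $f$. By \eqref{posterior} and \eqref{factor},
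\[
\langle f,f\rangle=C\,\EE\big[f(X)h_T(X)(|X|+1)_\ell\big]=C\,(n+2)_\ell\sum_A\EE\big[f_A(X)h_T(X)^2p^\ell\big].
\]
The function $h_T^2$ is the indicator of $2^m$ patterns on $[2m]$, each with $m$ ones. By \eqref{alternating}, each of the $\binom{n-2m}\ell$ terms therefore equals
\[
\frac{2^m(2m+\ell)!}{(2m+2\ell+1)!}\sum_{j=0}^\ell(-1)^{m+j}\binom\ell j(m+j+1)_\ell=\frac{2^m(2m+\ell)!}{(2m+2\ell+1)!}\,(-1)^{m+\ell}\,\ell!,
\]
because the $\ell$th difference of a monic polynomial of degree $\ell$ is $\ell!$. Multiplying the factors gives \eqref{normclosed}.
\end{proof}

It remains to pass from $T$ to the other tableaux.

\begin{lemma}\label{young}
Let $P$ and $Q$ be standard tableaux with $n$ boxes and at most two rows, with $Q$ of shape $(n-m,m)$. For $0\le w\le n$,
\begin{equation}\label{slice}
\sum_{|x|=w}h_P(x)h_Q(x)=\begin{cases}\gamma_Q\,2^m\binom{n-2m}{w-m}&\text{if }P=Q,\\0&\text{if }P\ne Q.\end{cases}
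\end{equation}
\end{lemma}

\begin{proof}
Let $M_j=\sum_{i<j}s_{ij}$, and let $c_Q(j)$ be the column number minus the row number of the entry $j$ in $Q$. We claim that
\begin{equation}\label{JM}
M_jh_Q=c_Q(j)\,h_Q\qquad(1\le j\le n).
\end{equation}

First let $Q=T$, and consider a column with entries $a=2r-1$ and $b=2r<j$. Write $h_T=(x_b-x_a)\phi(x_j)$, where $\phi$ is affine with coefficients depending only on the other variables. Then
\[
(s_{aj}+s_{bj})h_T=(x_b-x_j)\phi(x_a)+(x_j-x_a)\phi(x_b)=h_T.
\]
A column with a single entry $i$, where $2m<i<j$, likewise contributes $s_{ij}h_T=h_T$. The only other term of $M_j$ occurs when $j$ is in the second row, and it is $s_{j-1,j}h_T=-h_T$. Adding these contributions gives \eqref{JM}.

For $Q\ne T$ we use induction on $a_1+\dots+a_m$. Take the least $r$ with $a_r>2r$, put $j=a_r-1$ and $\delta=a_r-2r+1$, and let $R$ be the standard tableau obtained from $Q$ by exchanging $j$ and $j+1$. By definition,
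\begin{equation}\label{step}
h_Q=s_jh_R-\delta^{-1}h_R,\qquad\gamma_Q=(1-\delta^{-2})\gamma_R.
\end{equation}
In $R$ we have $c:=c_R(j)=r-2$ and $c_R(j+1)=j-r=c+\delta$. The identity $M_{j+1}=s_jM_js_j+s_j$ gives $M_js_j=s_jM_{j+1}-1$ and $M_{j+1}s_j=s_jM_j+1$. Therefore
\begin{align*}
M_jh_Q&=(c+\delta)s_jh_R-h_R-\tfrac c\delta h_R=(c+\delta)h_Q,\\
M_{j+1}h_Q&=c\,s_jh_R+h_R-\tfrac{c+\delta}\delta h_R=c\,h_Q.
\end{align*}
Every other $M_i$ commutes with $s_j$, so \eqref{JM} follows.

Now use the inner product $\sum_{|x|=w}F(x)G(x)$, for which each $s_{ij}$ is a self-adjoint isometry. If $P\ne Q$, then $c_P(j)\ne c_Q(j)$ at the first $j$ that they place in different rows. So $h_P\perp h_Q$ by \eqref{JM}. In particular $s_jh_R=h_Q+\delta^{-1}h_R$ is an orthogonal sum, and Pythagoras gives $\|h_Q\|^2=(1-\delta^{-2})\|h_R\|^2$. By \eqref{step} and induction, $\|h_Q\|^2=\gamma_Q\|h_T\|^2$. Finally, $\|h_T\|^2$ counts the states with $|x|=w$ and $h_T(x)\neq0$, and there are $2^m\binom{n-2m}{w-m}$ of them.
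\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma~\ref{key} and the $S_n$-invariance of $W_{m+\ell}$, the function $f_Q^{m,\ell}=\tau_Qf_T^{m,\ell}$ lies in $W_{m+\ell}$. So it has eigenvalue $\lambda_{m+\ell}$ by Lemma~\ref{scalar}, and vectors with the same $Q$ and different $\ell$ are orthogonal.

Both $\pi$ and the second factor in \eqref{fdef} depend only on $|x|$, so we may sum over one level at a time using \eqref{slice}. This shows that vectors with different tableaux are orthogonal, and that $\langle f_Q^{m,\ell},f_Q^{m,\ell}\rangle$ is $\gamma_Q$ times \eqref{normsum}. Lemma~\ref{key} gives \eqref{normclosed}, which is positive, so none of the vectors is zero.

The number of vectors with $m+\ell=d$ is $\sum_{m\le\min(d,n-d)}b_m=\binom nd$. Hence there are $2^n$ in all, and they form a basis.
\end{proof}

\section{Mixing time from a state with a single one}\label{mixing}

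Since $K$ commutes with $S_n$, the distance $\chi_x^2(s)$ depends only on $w=|x|$. We may therefore average \eqref{spectral} over the $\binom nw$ states of that level. By \eqref{slice} the constants $\gamma_Q$ cancel, and for every starting state
\begin{equation}\label{general}
\chi_x^2(s)=\sum_{(m,\ell)\ne(0,0)}\lambda_{m+\ell}^{2s}\cdot b_m\,\frac{2^m\binom{n-2m}{w-m}}{\binom nw}\cdot\frac{T^{(\ell)}_{m,n}(w-m)^2}{N_{m,\ell}}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{rate}]
When $w=1$, only $m=0$ and $m=1$ contribute to \eqref{general}. Fix $d=m+\ell\ge1$ and put $\kappa=d(d+1)$. By \eqref{Tpoly},
\[
T^{(d)}_{0,n}(1)=\binom{n-1}d-d\binom{n-1}{d-1}=\binom nd\frac{n-\kappa}n,\qquad
T^{(d-1)}_{1,n}(0)=-(d+1)\binom{n-2}{d-1}.
\]
Substituting these and \eqref{normclosed}, the coefficients of $\lambda_d^{2s}$ for $m=0$ and $m=1$ are respectively
\[
(2d+1)\rho_d\,\frac{(n-\kappa)^2}{n^2}\qquad\text{and}\qquad(2d+1)\rho_d\,\frac{\kappa(n-d)(n+d+1)}{n^2}.
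\]
The second expression vanishes at $d=n$, where there is no term with $m=1$. Since $(n-d)(n+d+1)=n^2+n-\kappa$, the two numerators add up to $n^2+\kappa n(n-1)$. This proves \eqref{exact}.

The term $d=2$ of \eqref{exact} is
\[
5\Big(7-\frac6n\Big)\frac n{n+2}\cdot\frac{n-1}{n+3}\left(\tfrac14\right)^{2s}.
\]
Its coefficient increases with $n$ and equals $5$ at $n=3$, which gives the lower bound on $\chi_x^2(s)$.

For the upper bound, $\rho_d\le1$ shows that the coefficient for $d=2k$ is at most $(4k+1)(4k^2+2k+1)\le35k^3$. Also $\lambda_{2k}\le1/(3k+1)$ by induction, because $\lambda_{2k+2}/\lambda_{2k}=\big(\frac{2k+1}{2k+2}\big)^2\le\frac{3k+1}{3k+4}$. So for $s\ge3$,
\[
4^{2s}\chi_x^2(s)\le35\sum_{k\ge1}k^3\Big(\frac4{3k+1}\Big)^6\le35+35\Big(\frac43\Big)^6\sum_{k\ge2}\frac1{k^3}<75.
\]

The total variation upper bound now follows from \eqref{spectral}. For the lower bound, use the test function $f_{\{i,j\}}\in W_2$ with $x_i\ne x_j$, as in \cite[Section 2.1]{DLR1}. It is bounded by $2$ in absolute value, has mean $0$ under $\pi$, and has mean $-2\cdot4^{-s}$ under $K_x^s$. Hence $2\cdot4^{-s}\le4\|K_x^s-\pi\|_{\mathrm{TV}}$.
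\end{proof}

\section{Further remarks}\label{remarks}

\begin{remark}
The relation $\langle f_T^{m,\ell},f_T^{m,\ell'}\rangle=0$ for $\ell\ne\ell'$ is the identity proved by creative telescoping in \cite[Lemma A.1]{DLR2}. It says that the polynomials $T^{(\ell)}_{m,n}$ are orthogonal for the weight
\[
\binom{n-2m}i\Big/\binom n{m+i}\ \propto\ \binom{m+i}m\binom{n-m-i}m,\qquad0\le i\le n-2m.
\]
They are therefore multiples of the Hahn polynomials with parameters $(m,m)$, as found in \cite[Proposition 4.1]{DLR2}. In the present approach, the orthogonality and norms of these polynomials are consequences of Lemma~\ref{key}.
\end{remark}

\begin{remark}
The chain enters the proof of Theorem~\ref{main} only through Lemma~\ref{scalar}. So the same basis diagonalizes any operator $L$ that is self-adjoint for $\pi$ and satisfies $Lu_A\in\mu_{|A|}u_A+\mathcal P_{|A|-1}$ for all $A$, with scalars $\mu_0,\dots,\mu_n$. The eigenvalue of $f_Q^{m,\ell}$ is then $\mu_{m+\ell}$. A related extension, to ``super-lumped'' chains, is announced in \cite[Section 6]{DLR2}.
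\end{remark}

\end{document}
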